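\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\stat}[2]{\par\vspace{2mm}\noindent{\bf #1.} {\sl #2}\par\vspace{2mm}}
\newcommand{\pf}[1]{\par\vspace{1mm}\noindent{\bf #1.} }
\newcommand{\eop}{\hfill$\square$\par\vspace{2mm}}

\title{Finiteness of the simply connected targets\\ of degree one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed oriented manifold admits maps of degree one onto
only finitely many homotopy types of simply connected closed manifolds.
This answers, for simply connected targets of every dimension, the
finiteness question that Rong asked in dimension three. When all
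non-zero degrees are allowed, the targets have finitely many real
homotopy types. The proofs use shriek maps at the cochain level to show
that the target of such a map cannot be deformed while the source stays
fixed.
\end{abstract}

Let $M$ and $N$ be closed connected oriented manifolds of the same
dimension. One says that $M$ {\it dominates} $N$ if there is a map
$M\to N$ of non-zero degree, and that $M$ {\it $1$-dominates} $N$ if
there is a map of degree one; see \cite{Ha} for a survey. Rong asked
whether a closed $3$-manifold $1$-dominates only finitely many
irreducible $3$-manifolds \cite[Problem 3.100]{Ki}. After work of Soma
\cite{So}, Wang and Zhou \cite{WZ} and others, Liu proved that this is
so \cite{Li}.

The question makes sense in every dimension, provided that the targets
are counted up to homotopy equivalence: infinitely many manifolds have
the homotopy type of $\C P^3$. The tools used in dimension three, such
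as simplicial volume, give nothing for a simply connected target $N$.
There the evident constraint is that $H_*(N;\Z)$ is a direct summand of
$H_*(M;\Z)$. This is enough when the homology groups leave only finitely
many homotopy types, which happens in dimensions at most five and for
$(k-1)$-connected $2k$-manifolds (degrees of maps between the latter are
determined in \cite{DW}). From dimension six on it is not enough, and we
know of no earlier result that covers this case.

\stat{Theorem A}{A closed oriented manifold $1$-dominates only finitely
many homotopy types of simply connected closed manifolds.}

As a first example, let $N_k$ be a simply connected $6$-manifold whose
integral cohomology has a basis $1,x,y,xy$, with $|x|=2$ and $x^2=ky$. A
degree one map $M\to N_k$ gives an integral solution $(x,y,k)$ of the
equations
$$x^2=ky\,,\qquad xy=1\,,\qquad x\in H^2(M),\ y\in H^4(M)\,,$$
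where $H^6(M)$ is identified with the scalars. Differentiate the first
equation along a curve of complex solutions and multiply by $x$. This
gives $k'=(2x'y-xy')\,k$. Hence, on each connected component of the
variety of solutions, $k$ vanishes everywhere or nowhere. In the second
case $1/k$ is a polynomial function, so it has bounded denominators at
the integral points, and $k$ is bounded. The proof of Theorem A follows
the same lines, with the whole rational homotopy type of $N$ in place of
the number $k$.

The argument can keep track of characteristic classes.

\stat{Theorem B}{Let $M$ be a closed oriented smooth manifold of
dimension at least five. Up to diffeomorphism, only finitely many simply
connected closed smooth manifolds $N$ receive a degree one map $f:M\to N$
such that $f^*p_i(N)=p_i(M)$ in rational cohomology for all $i$. In
particular $M$ is the source of degree one normal maps to only finitely
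many such manifolds.}

If all non-zero degrees are allowed, there can be infinitely many
rational homotopy types of targets (\S 6.1). Over the real numbers
finiteness is restored, and the source need not be a manifold.

\stat{Theorem C}{Let $Y$ be a finite connected complex. The simply
connected closed manifolds $N$, of any dimension, for which some map
$Y\to N$ is injective in rational cohomology have only finitely many
real homotopy types. In particular a closed oriented manifold dominates
only finitely many real homotopy types of simply connected closed
manifolds.}

For instance, a compact K\"ahler manifold maps holomorphically onto only
finitely many real homotopy types of simply connected compact complex
manifolds, since such surjections are injective in cohomology.

For cohomology algebras no hypothesis on the fundamental group is needed.
Recall that a closed oriented Riemannian $n$-manifold is {\it
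quasiregularly elliptic} if it receives a non-constant quasiregular map
from $\R^n$, and {\it geometrically formal} if products of harmonic forms
are harmonic. In both cases its real cohomology algebra embeds in the
exterior algebra $\Lambda\R^n$, by Heikkil\"a and Pankka \cite{HP} and by
Kotschick \cite{Kt} respectively. This bounds the Betti numbers. We show
that it leaves only finitely many algebras.

\stat{Theorem D}{A finite dimensional commutative graded real algebra
contains, up to isomorphism, only finitely many Poincar\'e duality
subalgebras. In particular, in each dimension, the closed quasiregularly
elliptic manifolds and the closed oriented geometrically formal manifolds
have only finitely many real cohomology algebras.}

The main idea comes from the work of F\'elix and Thomas on string
topology \cite{FT}. They regard the shriek map of $f:Y\to N$, for $N$ a
Poincar\'e duality space, as a morphism $C^*(Y)\to C^*(N)$ in the derived
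category of $C^*(N)$-modules. They obtain it by capping with a cycle of
$Y$ and inverting the cap product with $[N]$ (\cite[Lemma 1]{FT}, credited
there to Lambrechts and Stanley). Because it is a module map, it can be
carried along any construction that is functorial in the module. They
apply base change along a fibration, and get the string operations. We
apply the functor of derivations. When $f$ has non-zero degree, the
shriek map then turns a first order variation of the pair $(N,f)$ into an
infinitesimal change of coordinates on $N$ that cancels the variation of
$N$.

The closest earlier use of this module retraction that we know is the
theorem of Milivojevi\'c, Stelzig and Zoller that formality is preserved
under domination \cite{MSZ}. Deducing finiteness from infinitesimal
rigidity is a classical pattern, see for instance \cite{Ri}. The passage
from rational to integral homotopy types uses Sullivan's arithmetic
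methods \cite{Su}. Ko{\l}odziejczyk proved that a simply connected finite
complex has finitely many homotopy retracts \cite{Ko}; this does not apply
here, because the target of a degree one map need not be a retract of the
source.

Section 1 describes the models and bounds their denominators. Section 2
contains the rigidity theorem, and Theorems C and D are deduced in
section 3. Section 4 is arithmetic. Theorems A and B are proved in
section 5. The examples of section 6 show that Theorem A fails for maps
of a fixed higher degree, and for targets with arbitrary fundamental
group.

\section{Models for spaces and maps}

\subsection{Conventions}

Homology and cohomology have rational coefficients unless others are
shown. The {\it lattice} in $H_*(X)$ or $H^*(X)$ is the image of the
integral classes. We write $V^k=V_{-k}$, $sV$ for the suspension and
$V^\#$ for the graded dual. The letter $R$ denotes a commutative
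$\Q$-algebra, $V_R=V\otimes R$, and $R[\varepsilon]$ is the ring of dual
numbers over $R$. We write cdga for commutative differential graded
algebra, and refer to \cite{FHT} for rational homotopy theory. Two simply
connected spaces of finite type have the same {\it real homotopy type} if
their cdga models become weakly equivalent after tensoring with $\R$.

A {\it Poincar\'e complex} of dimension $n\geq 2$ is here a simply
connected finite complex $N$ with a class $[N]\in H_n(N;\Z)$ for which the
cap product $H^i(N;\Z)\to H_{n-i}(N;\Z)$ is an isomorphism for all $i$.

A finite connected complex $Y$ is homotopy equivalent to a finite ordered
simplicial complex. Collapsing the $1$-skeleton gives a finite
$1$-reduced simplicial set $K$, which we identify with its realization.
Every map from $Y$ to a simply connected space factors through $K$ up to
homotopy, and $H^j(K)\to H^j(Y)$ is an isomorphism for $j\geq 3$. We
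shall therefore take such a $K$ as the source.

\subsection{Cochains of a free Lie algebra}

Let $H$ be a finite dimensional graded vector space in upper degrees
$\geq 2$. Put $V=s^{-1}H^\#$, and let $\LL=\bigoplus_{p\geq1}\LL^{(p)}$ be
the free graded Lie algebra on $V$, decomposed by bracket length. Its
automorphisms form a linear algebraic group $G$, whose Lie algebra
$\mathfrak g$ is the space of derivations of degree $0$. A {\it minimal
differential} on $\LL_R$ is an $R$-linear derivation $\partial$ of lower
degree $-1$ with $\partial^2=0$ and $\partial V\subset[\LL_R,\LL_R]$.

Put $W=(s\LL)^\#=\bigoplus_pW_{(p)}$. Thus $W$ lies in degrees $\geq2$
and $W_{(1)}=H$. The group $G$ acts on $W$, and so on $H$ and on the free
commutative graded algebra $\Lambda W$. Likewise the derivations of $\LL$
act, through a morphism of graded Lie algebras
$\iota:\Der(\LL)\to\Der(\Lambda W)$. The cochain algebra of
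$(\LL_R,\partial)$ is
$$\cA=C^*(\LL_R,\partial)=\big((\Lambda W)_R,\,D\big)\,,\qquad
D=d_1+\iota(\partial)\,,$$
where $d_1$ is dual to the bracket and commutes with the image of
$\iota$. The underlying graded algebra does not depend on $\partial$. We
have $D(H)=0$ and $D(W_{(p)})\subset(\Lambda W_{(<p)})_R$.

The inclusion $H_R\to\cA^+$ is a chain homotopy equivalence. Indeed,
$(\Lambda^+W/H,d_1)$ is acyclic because $\LL$ is free, so it has a
contraction $h$ that preserves the total bracket length. Since
$\iota(\partial)$ lowers this length, $Dh+hD$ is an automorphism of
$\cA^+/H_R$, which is therefore contractible. So $H(\cA)=R\oplus H_R$. The
product of $H(\cA)$ is dual, up to sign, to the quadratic part of
$\partial$.

For a differential $\cA$-module $P$, let $\Der(\cA,P)$ be the complex of
$R$-linear derivations, with differential
$\delta\psi=d\psi-(-1)^{|\psi|}\psi D$. Give $\Der(\LL_R)$ the
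differential $[\partial,-]$ and upper degrees. Then $\iota$ is a chain
map. The next lemma is well known (see \cite{SS}); we need it over $R$.

\stat{Lemma 1}{{\rm (i)} The functor $\Der(\cA,-)$ preserves
quasi-isomorphisms.\\
{\rm (ii)} The map $\iota:\Der(\LL_R)\to\Der(\cA,\cA)$ induces an
isomorphism on $H^i$ for $i\geq0$.}

\pf{Proof} Filter $\Der(\cA,P)=\prod_p\Hom(W_{(p)},P)$ by the subcomplexes
of derivations that vanish on $W_{(<p)}$. This filtration is complete. Its
$p$-th quotient is $\Hom(W_{(p)},P)$, with the differential of $P$. This
gives (i).

Filter $\Der(\LL_R)$ by the conditions $\theta(V)\subset\LL_R^{(\geq p)}$.
This filtration is also complete, and its $p$-th quotient is
$\Hom(V,\LL_R^{(p)})\cong\Hom(W_{(p)},H_R)$, with zero differential. The
map $\iota$ takes values in $\Der(\cA,\cA^+)$ and preserves the
filtrations. On the $p$-th quotients it is induced, up to sign, by
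$H_R\to\cA^+$. Hence $\iota:\Der(\LL_R)\to\Der(\cA,\cA^+)$ is a
quasi-isomorphism. Finally $\Der(\cA,\cA^+)$ and $\Der(\cA,\cA)$ agree in
degrees $\geq-1$, because $W$ lies in degrees $\geq2$. \eop

\subsection{Models with bounded denominators}

We use three facts about $C_\infty$-algebras (without unit).

\begin{enumerate}
\item[(C1)] On a finite dimensional graded space $H$ in degrees $\geq2$,
$C_\infty$-structures correspond to differentials on the free Lie algebra
on $s^{-1}H^\#$, and $C_\infty$-morphisms correspond contravariantly to
morphisms of differential Lie algebras. A $C_\infty$-quasi-isomorphism
from $H$ to the augmentation ideal of a cdga $A$ gives a
quasi-isomorphism from the cochain algebra of this Lie algebra to $A$,
with the same effect in cohomology \cite[Chapters 11 and 13]{LV}.
\item[(C2)] Given a contraction $(i,p,h)$ of a $C_\infty$-algebra onto a
complex, the usual sums over planar trees, with coefficients $\pm1$,
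define a $C_\infty$-structure on that complex and extend $i$ to a
$C_\infty$-quasi-isomorphism \cite{CG}.
\item[(C3)] For a simplicial set $S$, Dupont's contraction \cite{Du} of
$A_{PL}(S)$ onto the normalized cochains $C^*(S)$ is natural in $S$. By
(C2) it gives operations $m_k$ on $C^*(S)$ which commute strictly with
simplicial maps \cite{CG}. For pointed $S$ they restrict to the reduced
cochains $\widetilde C^*(S)$.
\end{enumerate}

Let $K$ be a finite $1$-reduced simplicial set. By (C1) and (C3),
$\widetilde C^*(K)$ defines a finitely generated free differential Lie
algebra $L_K$. We put $B=C^*(L_K)$, so that $H(B)=H^*(K)$. A morphism
$\varphi:L_K\to(\LL,\partial)$ induces a map
$\varphi^*:H\to\widetilde H^*(K)$, which is given by the transpose of its
linear part.

Fix a basis of $H$. Fix also bases of the finite dimensional spaces in
which $\partial$ and $\varphi$ lie when they are restricted to generators.

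\stat{Lemma 2}{Let $K$, $H$ and an integer $t\geq1$ be given, with $H$ in
degrees $\leq\dim K$. There is an integer $e\geq1$ with the following
property. Let $N$ be a simply connected finite complex such that $t$
kills the torsion of $H_*(N;\Z)$. Suppose that $\widetilde H^*(N)$ is
identified with $H$ so that the basis of $H$ is a basis of the lattice,
and let $f:K\to N$ be a map. Then there are a minimal differential
$\partial$ on $\LL$ and a morphism $\varphi:L_K\to(\LL,\partial)$ such that
\begin{enumerate}
\item[\rm (i)] $C^*(\LL,\partial)$ is a model of $N$, by a
quasi-isomorphism that induces the identity of $H$;
\item[\rm (ii)] $\varphi^*=f^*$;
\item[\rm (iii)] the coordinates of $\partial$ and $\varphi$ lie in
$e^{-1}\Z$.
\end{enumerate}}

\pf{Proof} Put $q=\dim K$. Let $S$ be the simplicial set of singular
simplices of $N$ whose $1$-skeleton lies at the base point. It has the
homotopy type of $N$. After a homotopy $f$ is pointed, and it then defines
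a simplicial map $K\to S$.

By naturality, the value of $m_k(c_1,\dots,c_k)$ on a $j$-simplex is
computed in $C^*(\Delta^j)$. Hence there is an integer $e_1$, depending
only on $q$, such that $e_1m_k$ sends integral cochains to integral
cochains whenever $k\leq q$ and the output has degree $\leq q+1$.

The reduced integral chain complex of $S$ is homotopy equivalent to the
direct sum of a free complex with zero differential and of complexes
$\Z\stackrel{a}{\to}\Z$ with $a\,|\,t$. Dualizing, we get a contraction
$(i,p,h)$ of $\widetilde C^*(S)$ onto $H$ in which $i$, $p$ and $th$ are
integral. The side conditions are obtained by replacing $h$ first by
$(1-ip)h(1-ip)$ and then by $hdh$. After this $t^2h$ is integral.

Now (C2) gives a $C_\infty$-structure on $H$ with zero differential and a
$C_\infty$-quasi-isomorphism $H\to\widetilde C^*(S)$. Compose the latter
with the strict morphism $\widetilde C^*(S)\to\widetilde C^*(K)$. By (C1)
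we obtain $\partial$ and $\varphi$ satisfying (i) and (ii).

Since $H$ and $\widetilde C^*(K)$ vanish above degree $q$, only trees with
output of degree $\leq q$ contribute. A subtree with inputs
$x_1,\dots,x_k$ gives a cochain of degree $2+\sum(|x_j|-1)$ before $h$ is
applied, and $|x_j|\geq2$. So a contributing tree has at most $q$ leaves,
and all the cochains that occur in it have degree $\leq q+1$. Therefore
all structure constants have denominators dividing $(e_1t^2)^q$. The
coordinates of $\partial$ and $\varphi$ are fixed rational linear
combinations of these constants. \eop

\section{Rigidity of the target}

\subsection{Rigid morphisms}

Let $G$ be a linear algebraic group over a subfield $k$ of $\R$, with Lie
algebra $\mathfrak g$. Let $E$ be a finite dimensional representation of
$G$, and $Z$ an affine scheme of finite type over $k$.

\vspace{2mm}\noindent{\bf Definition.} A morphism $\pi:Z\to E$ is {\it
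rigid} if, for every commutative $k$-algebra $R$ and every point of
$Z(R[\varepsilon])$, with image $x+\varepsilon\dot x$, there is
$\theta\in\mathfrak g_R$ such that $\dot x=\theta\cdot x$.

\vspace{2mm} It matters that $R$ is allowed to be a ring of functions.
This is what prevents a family from degenerating to the boundary of an
orbit.

\stat{Lemma 3}{If $\pi$ is rigid, it maps each connected component of
$Z(\C)$ into a single $G(\C)$-orbit, and it maps $Z(\R)$ into finitely
many $G(\R)$-orbits.}

\pf{Proof} Let $R$ be the ring of holomorphic functions on the unit disc.
A holomorphic disc $\gamma$ in $Z(\C)$ is a point of $Z(R)$, and
$\gamma+\varepsilon\gamma'$ is a point of $Z(R[\varepsilon])$. So
$x=\pi\gamma$ satisfies $x'(\tau)=\theta(\tau)\cdot x(\tau)$, with $\theta$
holomorphic. Let $g$ be the solution in $G(\C)$ of $g'=\theta g$,
$g(0)=1$. Then $g^{-1}x$ is constant, and the disc is mapped into one
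orbit. Any two points of a connected component are joined by a chain of
algebraic curves, hence by a chain of discs. This proves the first
assertion.

The second follows, since $Z(\C)$ has finitely many components and the
real points of a complex orbit form finitely many real orbits
\cite[\S6]{BS}. \eop

\subsection{The scheme of dominated models}

We return to the notation of section 1. Fix $K$, a class
$w\in\widetilde H^*(K)$, not necessarily homogeneous, and integers
$n\geq2$ and $d\neq0$. Assume that $H^n$ has a single basis element
$\omega$, and that the graded space $\Q\oplus H$ has equal dimensions in
degrees $i$ and $n-i$ for all $i$.

Let $Z(R)$ be the set of quadruples $(\partial,u,\varphi,z)$ such that
\begin{enumerate}
\item[(Z1)] $\partial$ is a minimal differential on $\LL_R$;
\item[(Z2)] for $2\leq i\leq n-2$, the matrix of the product
$H^i_R\otimes_R H^{n-i}_R\to R\,\omega$ of $H(C^*(\LL_R,\partial))$
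satisfies $\det^2=1$;
\item[(Z3)] $\varphi:(L_K)_R\to(\LL_R,\partial)$ is a morphism of
differential Lie algebras;
\item[(Z4)] $z\in H_n(K;R)$ and $\langle\varphi^*\omega,z\rangle=d$;
\item[(Z5)] $u\in H_R$ and $\varphi^*u=w$.
\end{enumerate}
These are polynomial equations, so they define a closed subscheme $Z$ of
an affine space over $\Q$. As coordinates of $z$ we use those in a basis
of the lattice of $H_n(K)$. Let $E$ be the direct sum of $H$ and of the
space of derivations of $\LL$ of lower degree $-1$. It is a representation
of $G=\mathrm{Aut}(\LL)$, and for $\theta\in\mathfrak g$ we have
$$\theta\cdot(\partial,u)=\big([\theta,\partial],\ \iota(\theta)u\big)\,.$$
Define $\pi:Z\to E$ by $\pi(\partial,u,\varphi,z)=(\partial,u)$.

\subsection{Shriek maps}

Let $(\partial,u,\varphi,z)\in Z(R)$. Put $\cA=C^*(\LL_R,\partial)$ and
$\Phi=C^*(\varphi):\cA\to B_R$. Represent $z$ by an $R$-linear chain map
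$B_R\to R$ of degree $-n$, again written $z$. Let $\cA^\vee$ be the
$\cA$-module $\Hom_R(\cA,R)$, with degrees raised by $n$. The cap product
with $z$ gives a morphism of differential $\cA$-modules
$$c:B_R\to\cA^\vee\,,\qquad c(b)(a)=z\big(b\,\Phi(a)\big)\,.$$

\stat{Lemma 4}{The composite $\kappa=c\circ\Phi:\cA\to\cA^\vee$ is a
quasi-isomorphism.}

\pf{Proof} The complex $\cA$ is homotopy equivalent to the free module
$R\oplus H_R$, so $H(\cA^\vee)$ is the dual of $H(\cA)$. By (Z4),
$H(\kappa)$ is $d$ times the adjoint of the pairing
$H^i(\cA)\otimes_R H^{n-i}(\cA)\to R\,\omega$. This pairing is perfect by
(Z2). \eop

In the derived category of $\cA$-modules, $\kappa^{-1}c$ is thus a
retraction of $\Phi$. For a map of degree $d$ between manifolds, it is the
shriek map of \cite[Theorem A]{FT} divided by $d$.

\subsection{The rigidity theorem}

\stat{Theorem 1}{The morphism $\pi:Z\to E$ is rigid.}

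\pf{Proof} Take a point of $Z(R[\varepsilon])$ that reduces to
$(\partial,u,\varphi,z)$, and write its image under $\pi$ as
$(\partial+\varepsilon\dot\partial,\ u+\varepsilon\dot u)$. Then
$[\partial,\dot\partial]=0$. The point gives a morphism of cdga's over
$R[\varepsilon]$,
$$\Phi+\varepsilon\dot\Phi:
\big((\Lambda W)_{R[\varepsilon]},\,D+\varepsilon\iota(\dot\partial)\big)
\longrightarrow B_{R[\varepsilon]}\,,$$
in which the differential of the target does not involve $\varepsilon$.
Comparing the coefficients of $\varepsilon$, we see that $\dot\Phi$ is an
element of degree $0$ of $\Der(\cA,B_R)$, and that
\begin{equation}\label{ks}
\Phi\circ\iota(\dot\partial)=\delta\dot\Phi\,.
\end{equation}
By (Z5), the cocycle $(\Phi+\varepsilon\dot\Phi)(u+\varepsilon\dot u)$
represents $w$. Therefore
\begin{equation}\label{cl}
\dot\Phi(u)+\Phi(\dot u)\ \mbox{ is a coboundary in }B_R\,.
\end{equation}

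Consider the chain map
$$\lambda:\Der(\LL_R)\to\Der(\cA,\cA^\vee)\,,\qquad
\lambda(\theta)=\kappa\circ\iota(\theta)\,.$$
By Lemmas 1 and 4 it is an isomorphism on $H^0$ and $H^1$. Since $c$ is
$\cA$-linear, $c\,\dot\Phi$ is a derivation, and (\ref{ks}) gives
$\lambda(\dot\partial)=\delta(c\,\dot\Phi)$. By injectivity on $H^1$,
there is $\theta\in\mathfrak g_R$ with $\dot\partial=[\partial,\theta]$.
Then $c\,\dot\Phi-\lambda(\theta)$ is a cocycle of degree $0$. By
surjectivity on $H^0$, we can add a cocycle to $\theta$ so that
$$c\,\dot\Phi-\lambda(\theta)=\delta\eta$$
for some derivation $\eta$.

Evaluate this identity on the cocycle $u$. It shows that
$c\,\dot\Phi(u)-\kappa(\iota(\theta)u)$ is a coboundary. Together with
(\ref{cl}), this shows that $\kappa(\dot u+\iota(\theta)u)$ is a
coboundary. But $\dot u+\iota(\theta)u$ lies in $H_R$, which $\kappa$ maps
injectively to $H(\cA^\vee)$. Hence $\dot u=-\iota(\theta)u$, and
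$(\dot\partial,\dot u)=(-\theta)\cdot(\partial,u)$. \eop

\section{Real coefficients}

\subsection{Real homotopy types}

\pf{Proof of Theorem C} By \S1.1 we may take $Y=K$. Since $H^*(N)$ embeds
in $H^*(K)$, there are finitely many possibilities for the Betti numbers
of $N$. We fix them, and with them $n$ and $H$. Form the scheme $Z$ with
$w=0$ and $d=1$.

Lemma 2 gives $\partial$ and $\varphi$ with $C^*(\LL,\partial)$ a model of
$N$ and $\varphi^*\omega\neq0$. After extending the scalars to $\R$, we
can rescale the basis of $H$ so that (Z2) holds, and then choose $z$
satisfying (Z4). With $u=0$ we obtain a point of $Z(\R)$. By Theorem 1 and
Lemma 3, the differentials obtained in this way lie in finitely many
$G(\R)$-orbits. Differentials in the same orbit have isomorphic cochain
algebras over $\R$. \eop

\subsection{Cohomology algebras}

For algebras without differential the shriek map is a strict retraction,
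and the argument becomes elementary. A {\it Poincar\'e duality algebra} of
dimension $n$ is a commutative graded algebra $A=A^0\oplus\dots\oplus A^n$
with $A^0=\R$ and $A^n=\R\omega$, whose products $A^i\otimes A^{n-i}\to A^n$
are perfect pairings.

\pf{Proof of Theorem D} Let $F$ be the given algebra. There are finitely
many possibilities for the graded vector space $A$ underlying a
subalgebra. Fix one, with a basis containing $1$ and $\omega$. Let $Z'$ be
the real affine scheme of triples $(\mu,\varphi,z)$ such that:
\begin{itemize}
\item $\mu$ is an associative and graded commutative product on $A$ with
unit $1$, whose pairings into $A^n$ satisfy $\det^2=1$;
\item $\varphi:(A,\mu)\to F$ is a morphism of graded algebras;
\item $z$ is a linear form on $F^n$ with $z(\varphi\,\omega)=1$.
\end{itemize}
After rescaling its basis, every Poincar\'e duality subalgebra with these
Betti numbers gives a point of $Z'(\R)$. Let $G'$ be the group of graded
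linear automorphisms of $A$ fixing $1$. By Lemma 3 it suffices to prove
that $(\mu,\varphi,z)\mapsto\mu$ is rigid for $G'$.

For a point of $Z'(R)$ define $r:F_R\to A_R$, of degree $0$, by
$$r(b)\,a=z\big(b\,\varphi(a)\big)\,\omega\qquad\mbox{whenever }|a|+|b|=n\,.$$
Then $r$ is $A_R$-linear and $r\varphi=\mathrm{id}$. A first order
variation of the point satisfies
$$\varphi\big(\dot\mu(a,a')\big)+\dot\varphi(aa')=
\dot\varphi(a)\varphi(a')+\varphi(a)\dot\varphi(a')\,.$$
Apply $r$ and put $\theta=r\dot\varphi$. We get $\theta(1)=0$ and
$$\dot\mu(a,a')=\theta(a)\,a'+a\,\theta(a')-\theta(aa')\,,$$
that is, $\dot\mu=(-\theta)\cdot\mu$. This proves the first assertion.

For the second take $F=\Lambda\R^n$. The embedding of $H^*(N;\R)$ in $F$
for a quasiregularly elliptic $N$ is the main theorem of \cite{HP}. On a
geometrically formal manifold harmonic forms have constant length
\cite{Kt}, so evaluation at a point is an embedding. \eop

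\section{Arithmetic finiteness}

\subsection{Integral points and orbits}

We shall use the following results.
\begin{enumerate}
\item[(AG1)] A flat affine group scheme of finite type over $\Z[1/m]$ has
finitely many isomorphism classes of fppf torsors
\cite[Proposition 5.1]{GM}.
\item[(AG2)] If $S$ is a linear algebraic group over $\Q$ and $U$ is a
compact open subgroup of its group $S(\mathbb A_f)$ of finite adelic
points, then $U\backslash S(\mathbb A_f)/S(\Q)$ is finite
\cite[Theorem 5.1]{Bo1}.
\item[(AG3)] A surjective morphism of linear algebraic groups over $\Q$
carries arithmetic subgroups to arithmetic subgroups \cite{Bo2}.
\item[(AG4)] The orbits of a unipotent group in a representation are
closed (Kostant--Rosenlicht).
\end{enumerate}

The next statement is a variant of the finiteness theorems of Borel and
Serre \cite{BS}. The orbits in it are not assumed to be closed.

\stat{Theorem 2}{Let $G$ be a linear algebraic group over $\Q$, $\Gamma$
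an arithmetic subgroup and $E$ a representation. Let $Z$ be a closed
subscheme of the affine space $\mathbb A^r_\Q$, and let $\pi:Z\to E$ be a
morphism that maps each connected component of $Z(\C)$ into one
$G(\C)$-orbit. Then, for every integer $e\geq1$, the image under $\pi$ of
$\Sigma=Z(\Q)\cap e^{-1}\Z^r$ meets only finitely many $\Gamma$-orbits.}

\pf{Proof} Embed $G$ in some $GL_l$; we may assume $\Gamma=G(\Z)$. A
connected component of $Z(\C)$ that contains a rational point is defined
over $\Q$. So we may assume that $Z$ is reduced and geometrically
connected and has a rational point, with image $x_0$. Then $\pi$ factors
through the orbit $O=G\cdot x_0\cong G/S$, where $S$ is the stabilizer of
$x_0$.

\vspace{1mm}\noindent{\bf Step 1.} (Almost all primes.) The scheme
$$T=\{(\zeta,g)\in Z\times G\ |\ g\,x_0=\pi(\zeta)\}$$
is the pullback of $G\to O$, so it is an $S$-torsor over $Z$. Choose a
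multiple $m$ of $e$ such that $\pi$, $x_0$ and the action are defined over
$\Z[1/m]$, and such that the closure of $T$ is a torsor, under the closure
of $S$, over the closure of $Z$. All closures are taken over $\Z[1/m]$.
Each $\zeta\in\Sigma$ is a $\Z[1/m]$-point of the closure of $Z$, so it
gives a torsor $T_\zeta\subset G$ over $\Z[1/m]$. By (AG1) these torsors
fall into finitely many isomorphism classes.

If $\psi:T_\zeta\to T_{\zeta'}$ is an isomorphism, the morphism
$g\mapsto\psi(g)g^{-1}$ is $S$-invariant. It descends to an element of
$G(\Z[1/m])$ that carries $\pi(\zeta)$ to $\pi(\zeta')$. Hence
$\pi(\Sigma)$ meets finitely many $G(\Z[1/m])$-orbits.

\vspace{1mm}\noindent{\bf Step 2.} (The primes dividing $m$.) Put
$\Q_m=\prod_{p|m}\Q_p$ and $U=\prod_{p|m}G(\Z_p)$. Since $Z$ is closed in
$\mathbb A^r$, the set $\Sigma$ lies in a compact subset of $Z(\Q_m)$. So
$\pi(\Sigma)$ lies in a compact subset of $O(\Q_m)$. The orbits of $U$ in
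$O(\Q_m)$ are open, because orbit maps are smooth. Hence $\pi(\Sigma)$
meets finitely many $U$-orbits.

\vspace{1mm}\noindent{\bf Step 3.} (Conclusion.) It remains to consider
the points of $\pi(\Sigma)$ that lie both in the $G(\Z[1/m])$-orbit and in
the $U$-orbit of a fixed point $x\in\pi(\Sigma)$. Let $S_x$ be the
stabilizer of $x$. Write such a point as $x'=g'x=u'x$, with
$g'\in G(\Z[1/m])$ and $u'\in U$. Then $s'=u'^{-1}g'$ lies in $S_x(\Q_m)$.
The set
$$\big(U\cap S_x(\Q_m)\big)\,\backslash\, S_x(\Q_m)\,/\,S_x(\Z[1/m])$$
is finite, by (AG2) applied to the subgroup
$(U\cap S_x(\Q_m))\times\prod_{p\nmid m}S_x(\Z_p)$. Suppose that $x'$ and
$x''$ give the same double coset, say $s''=u\,s'\gamma$. Then
$$g''\gamma^{-1}g'^{-1}=u''u\,u'^{-1}\ \in\ G(\Z[1/m])\cap U=G(\Z)\,,$$
and this element carries $x'$ to $x''$. \eop

\subsection{Marked homotopy types}

Let $P$ be a simply connected space with finitely generated homotopy
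groups that vanish above degree $k$. We use the theorem of Sullivan
\cite[Theorems 6.1 and 10.3]{Su} and Wilkerson \cite{Wi} in the following
form.
\begin{enumerate}
\item[(SW)] The homotopy classes of self-equivalences of the
rationalization $P_\Q$ are the rational points of a linear algebraic group
$G_P$, which acts algebraically on $H_*(P)$. The kernel $U_P$ of its
action on $H_{\leq k}(P)$ is unipotent. The self-equivalences of $P$ map
onto an arithmetic subgroup $\Gamma_P$ of $G_P$.
\end{enumerate}

Let $C$ be a bounded complex of finitely generated free abelian groups. A
{\it marking} of a simply connected CW complex $X$ is a chain homotopy
equivalence $C\to C_*(X;\Z)$. A map between marked spaces, or between
their rationalizations, is {\it compatible} if it commutes with the
markings in rational homology. The following theorem is in substance due
to Sullivan \cite[\S10]{Su}. We prove it in the form that we need.

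\stat{Theorem 3}{Let $(X_\alpha)$ be a family of marked spaces, any two of
which have compatibly equivalent rationalizations. Then the $X_\alpha$
fall into finitely many classes under compatible homotopy equivalence.}

\pf{Proof} We show by induction on $k$ that, after splitting the family
into finitely many parts, there are in each part a space $P$ and $k$-th
Postnikov maps $X_\alpha\to P$ such that the induced maps
$H_*(C\otimes\Q)\to H_*(P)$ are all equal. This is trivial for $k=1$.
Suppose that it holds for $k-1$, with the space $P'$, and work within one
part.

The chain homotopy classes of maps $C\to C_*(P';\Z)$ form a finitely
generated abelian group. The classes that vanish in rational homology form
its torsion subgroup. After a further finite splitting, we may therefore
assume that the composites $C\to C_*(X_\alpha;\Z)\to C_*(P';\Z)$ are all
homotopic. By the relative Hurewicz theorem,
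$\pi_k(X_\alpha)=H_{k+1}(P',X_\alpha;\Z)$, and the next Postnikov invariant
is the restriction to $P'$ of the fundamental class of the pair
$(P',X_\alpha)$. Both are determined by the mapping cone of
$C\to C_*(P';\Z)$. So the $X_\alpha$ have a common $k$-th Postnikov section
$P$.

Choose Postnikov maps $X_\alpha\to P$, and let
$$\gamma_\alpha\in E=\Hom\big(H_*(C\otimes\Q),H_*(P)\big)$$
be the induced maps. They send lattice to lattice, and they are
isomorphisms of lattices in degrees $\leq k$. By hypothesis
$\gamma_\alpha=g_\alpha\gamma$, for a fixed $\gamma$ among them and some
$g_\alpha\in G_P(\Q)$. We must show that they meet finitely many
$\Gamma_P$-orbits.

The image of $g_\alpha$ in $G_P/U_P\subset GL(H_{\leq k}(P))$ preserves the
lattice. By (AG3), the image of $\Gamma_P$ has finite index in the
stabilizer of this lattice in $(G_P/U_P)(\Q)$. After a finite splitting,
and after moving each $\gamma_\alpha$ by an element of $\Gamma_P$, we may
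thus assume that the $\gamma_\alpha$ lie in a single $U_P(\Q)$-orbit. They
are still integral. By (AG4) the corresponding orbit of $U_P$ is a closed
subvariety of $E$. Theorem 2, applied to its inclusion and to the group
$U_P$, shows that the $\gamma_\alpha$ meet finitely many orbits of
$\Gamma_P\cap U_P$. This completes the induction.

Finally take $k$ larger than the top degree of $C$. Each $X_\alpha$ has the
homotopy type of a complex of dimension $\leq k$. For $\alpha$ and $\beta$
in the same part, $X_\alpha\to P$ therefore lifts to $X_\beta$. The lift is
compatible and is an isomorphism in integral homology, so it is a homotopy
equivalence. \eop

\section{Homotopy types of the targets}

Theorems A and B are special cases of the following statement.

\stat{Theorem 4}{Let $K$ be a finite $1$-reduced simplicial set, let
$w\in\widetilde H^*(K)$, and let $d,t$ be positive integers. Consider the
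pairs $(N,u)$, where $N$ is a Poincar\'e complex of any dimension $n$ and
$u$ belongs to the lattice of $\widetilde H^*(N)$, such that
\begin{enumerate}
\item[\rm (i)] the torsion subgroup of $H_*(N;\Z)$ has order at most $t$;
\item[\rm (ii)] there are a map $f:K\to N$ and a class $z\in H_n(K;\Z)$ with
$f_*z=d\,[N]$ and $f^*u=w$.
\end{enumerate}
These pairs fall into finitely many classes under homotopy equivalences
that preserve $u$.}

\pf{Proof} For $x\in H^*(N;\Z)$ we have
\begin{equation}\label{cap}
f_*(f^*x\cap z)=d\,(x\cap[N])\,.
\end{equation}
So $f^*$ is injective in rational cohomology. With (i), this leaves
finitely many possibilities for the graded group $H_*(N;\Z)$. We fix one of
them, and with it $n$ and $H$. Form the scheme $Z$ of \S2.2.

For each $(N,u,f,z)$, identify $\widetilde H^*(N)$ with $H$ by means of a
basis of the lattice such that $\langle\omega,[N]\rangle=1$. Lemma 2
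provides $\partial$ and $\varphi$. Condition (Z2) holds because the cup
product pairings on the lattice are unimodular. Conditions (Z4) and (Z5)
hold by (ii). Thus $(\partial,u,\varphi,z)$ is a point of $Z(\Q)$, with
coordinates in $e^{-1}\Z$ for an integer $e$ that is independent of
$(N,u,f,z)$.

Let $\Gamma$ be an arithmetic subgroup of $G=\mathrm{Aut}(\LL)$ that
preserves the lattice of $H$. By Theorem 1, Lemma 3 and Theorem 2, the
pairs $(\partial,u)$ lie in finitely many $\Gamma$-orbits.

Consider the pairs $(N,u)$ that belong to one orbit, and fix one of them,
$(N_0,u_0)$. An element of $\Gamma$ gives an isomorphism between the
cochain algebras. By Lemma 2(i) it is realized by an equivalence
$(N_0)_\Q\to N_\Q$ that preserves the lattices and pulls $u$ back to $u_0$.
Choose a marking $C\to C_*(N_0;\Z)$. Since $H_*(N;\Z)\cong H_*(N_0;\Z)$, the
isomorphism of lattices lifts to the integral homology groups, and hence
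to a chain homotopy equivalence. So $N$ has a marking for which the
rational equivalence is compatible. With these markings all the classes
$u$ correspond to the same class on $C$, and every compatible map preserves
them. Theorem 3 finishes the proof. \eop

\pf{Proof of Theorem A} Let $K$ be obtained from $M$ as in \S1.1, and let
$z$ be the image of $[M]$. A degree one map $M\to N$ gives $f:K\to N$ with
$f_*z=[N]$. By (\ref{cap}), the map $x\cap[N]\mapsto f^*x\cap z$ is a right
inverse of $f_*$. Hence $H_*(N;\Z)$ is a direct summand of $H_*(K;\Z)$, and
its torsion is bounded. Apply Theorem 4 with $d=1$, $w=0$ and $u=0$. \eop

\pf{Proof of Theorem B} Keep the same $K$ and $z$. Put
$u=\sum_{i\geq1}p_i(N)$. Let $w$ be the class of $H^{\geq4}(K)$ that
corresponds to $\sum_{i\geq1}p_i(M)$. By Theorem 4, the manifolds $N$ fall
into finitely many classes under homotopy equivalences that preserve the
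rational Pontryagin classes. By the theorem of Browder and Novikov, each
such class of simply connected closed manifolds of dimension $\geq5$
contains finitely many diffeomorphism types \cite{Br,No}. \eop

\section{Examples}

\subsection{Infinitely many rational homotopy types}

In Theorem C one cannot replace $\R$ by $\Q$. Let
$M=S^2\times(\C P^2\#\C P^2\#\C P^2)$. Let $a$ generate $H^2(S^2)$, and let
$e_1,e_2,e_3$ be the standard classes of the second factor. Write a prime
$\ell\equiv1\pmod4$ as $b^2+c^2$. The classes $a$, $e_1$ and $be_2+ce_3$
generate a Poincar\'e duality subalgebra $A_\ell$ of $H^*(M)$, whose cubic
form is a multiple of $\tau(\xi^2+\ell\eta^2)$. The singular points of this
plane cubic generate the field $\Q(\sqrt{-\ell})$, so the $A_\ell$ are
pairwise non-isomorphic.

By Wall's classification \cite{Wa}, $A_\ell$ is the rational cohomology of
a simply connected closed $6$-manifold $N_\ell$. Such manifolds are formal,
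so the inclusion of $A_\ell$ is realized by a map $M\to(N_\ell)_\Q$. By
formality again, $(N_\ell)_\Q$ is a telescope of self-maps of $N_\ell$
\cite{BMSS}. The map factors through a finite stage, and so $M$ dominates
every $N_\ell$.

\subsection{Maps of a fixed higher degree}

Hypothesis (i) of Theorem 4 is needed when $d>1$. The manifold
$X=SU(3)/SO(3)$ has the homotopy type of $(S^2\cup_2e^3)\cup_\alpha e^5$,
and $\alpha$ has some finite order $d$. The top cell of the connected sum
of $k$ copies of $X$ is attached by a sum of $k$ copies of $\alpha$, which
is also killed by $d$. Hence $S^5$ maps with degree $d$ onto each of these
connected sums.

\subsection{Targets that are not simply connected}

Theorem A fails for arbitrary fundamental groups, because connected
summands cannot always be cancelled. Let $\Pi$ be the trefoil group.
Berridge and Dunwoody \cite{BD} found infinitely many non-isomorphic
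$\Z\Pi$-modules $P_i$ with $P_i\oplus\Z\Pi\cong(\Z\Pi)^2$. For $n\geq9$, let
$N_0$ be the boundary of a regular neighbourhood in $\R^{n+1}$ of a finite
aspherical $2$-complex with fundamental group $\Pi$. Put
$$M=N_0\#(S^3\times S^{n-3})\#(S^3\times S^{n-3})\,,\qquad\mbox{so that}\quad
\pi_3(M)=(\Z\Pi)^2\,.$$
Choose an element of $\pi_3(M)$ that generates a free summand with
complement $P_i$. It is represented by an embedded $3$-sphere, whose normal
bundle is trivial. By tubing together parallel copies of the two standard
$(n-3)$-spheres, we get an embedded sphere with trivial normal bundle whose
equivariant intersection number with this $3$-sphere is $1$. The Whitney
trick makes the two spheres meet in a single point. Hence
$M\cong N_i\#(S^3\times S^{n-3})$, with $\pi_1(N_i)=\Pi$ and
$\pi_3(N_i)\cong P_i$.

The manifold $M$ thus $1$-dominates every $N_i$. Since the outer
automorphism group of $\Pi$ is finite, the $N_i$ represent infinitely many
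homotopy types.

\end{document}
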